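# A short proof that smooth one-dimensional topological field theories are vector bundles with connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berwick-Evans and Pavlov proved that smooth oriented one-dimensional topological field theories over a manifold are equivalent to vector bundles with connection. We give a short direct proof for their bordism category. Shrinking a collar to a point determines a theory on objects. A single cutting formula for an arc, in which the cuts may collide, determines it on bordisms. No descent theorem for field theories, Morse–Cerf theory or sitting instants are needed.

## 1. Introduction

**Theorem** ([BP, Theorem A]). *Let $X$ be a smooth manifold. The space of smooth one-dimensional oriented topological field theories over $X$ is equivalent to the nerve of the groupoid $\mathrm{Vect}^\nabla(X)$ of finite-dimensional vector bundles with connection and connection-preserving isomorphisms. The equivalence is natural in $X$.*

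**Previous work.** The statement goes back to Segal [S] and Stolz–Teichner [ST]. The proof in [BP] has three stages:

1. It reduces to $X=\mathbb R^n$ by a descent theorem for bordism categories, quoted from Grady–Pavlov [GP1].
2. It identifies functors on paths with path-ordered exponentials, following Freed [F] and Schreiber–Waldorf [SW].
3. It passes from paths to bordisms using Morse decompositions, their birth–death relations, and paths with sitting instants.

Ludewig and Stoffel [LS] prove the analogous theorem for collared bordisms, together with unoriented and sheaf-valued versions. They have a short argument for stage 2, whose idea also appears in Dumitrescu [D]. They too use descent, and they remove the dependence on collars using the values of the theory on bordisms. The geometric cobordism hypothesis [GP2] and the work of Kenig–Pavlov [KP] treat much more general theories, building on [GP1].

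**What is new.** The contribution is a proof, valid directly on any $X$, in which stage 1 disappears and the treatment of collars and stage 3 are replaced by two short lemmas.

- Lemma 1 removes collars by a linear ordinary differential equation. It uses only the values of the theory on objects.
- Lemma 2 is one identity for an arc with $n$ cut points. The case $n=3$ gives duality. The case $n=2$ shows that cups, caps and both kinds of through-going arc carry the same operator. The case $n=1$ shows that this operator is multiplicative.

We write down the field theory of a connection by a closed formula, so we never need relations between generators.

That formula and the zigzag argument for duality are folklore. Lemma 3 is the argument of [D] and [LS], written with two real parameters in place of calculus on path space. The division by $\lambda$ in Lemma 1 is the device used to linearize Euler-like vector fields [BLM].

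The geometric input is elementary: calculus on manifolds, linear differential equations with parameters, and the classification of compact 1-manifolds. Three general facts of homotopy theory, stated in §2.2, serve only to unwind the definition.

## 2. Field theories

### 2.1. The definition

Let $S$ range over the category $\mathrm{Cart}$ of spaces $\mathbb R^n$ and smooth maps. Following [BP, §3.2], an object of the groupoid $\mathcal B_k(S)$ consists of:

- an oriented 1-manifold $M$ and a smooth map $\gamma\colon M\times S\to X$;
- a smooth *height* $h\colon M\times S\to\mathbb R$ such that $(h,\mathrm{pr}_S)$ is proper;
- smooth functions $t_0\le\dots\le t_k$ on $S$ such that each $t_i(s)$ is a regular value of $h(\cdot,s)$.

The $i$-th *cut* is $\{h=t_i\}$, and the *core* is $\{t_0\le h\le t_k\}$. The *sign* of a point of a cut is the sign of the derivative of $h$ along $M$.

An isomorphism is an orientation-preserving diffeomorphism over $S$ between neighbourhoods of the cores. It must commute with the maps to $X$ and respect each cut and its two sides. **Two isomorphisms are identified if they agree on the core.**

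In $\mathcal B^l_k(S)$ the components of $M$ also carry labels in $\{1,\dots,l\}$, which isomorphisms preserve. A pointed map $\{*,1,\dots,l\}\to\{*,1,\dots,l'\}$ relabels components and discards those sent to $*$. Maps in $\Delta$ omit or repeat cuts, and maps in $\mathrm{Cart}$ act by pullback. Thus $\mathcal B$ is a presheaf of groupoids on $\Delta\times\Gamma\times\mathrm{Cart}$.

*Conventions.* The conditions on sides and labels, and the discarding of components, are implicit in [BP]. There the neighbourhoods are written as slabs $\{t_0-\delta<h<t_k+\delta'\}$. These generate the same isomorphisms, since one can interpolate between two heights outside the core. Finally, "commute with the maps to $X$" can be required on a neighbourhood of the core, as the definition in [BP] says, or only on the core, as the remarks following it assume. Our proof works verbatim for both readings.

Let $\mathrm{Vect}(S)$ be the category of finite-dimensional real vector bundles over $S$. The target $\mathcal V^l_k(S)$ is the groupoid of $l$-tuples of chains $V_0\to\dots\to V_k$ in $\mathrm{Vect}(S)$. The three variables act by composition, tensor product and pullback, with the usual coherence isomorphisms.

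The *space of field theories* is the derived mapping space from $\mathcal B$ to $\mathcal V$. It is taken in simplicial presheaves with objectwise weak equivalences, localized to impose the Segal and completeness conditions in $\Delta$, the Segal condition in $\Gamma$, and descent in $S$.

### 2.2. Unwinding the definition

We use the following standard facts.

1. For any category $C$, the nerves of the groupoids of chains of length $k$ in $C$ form a complete Segal space [R, Proposition 6.1].
2. A left Bousfield localization does not change derived mapping spaces into a local object [H, Chapter 3].
3. Simplicial presheaves with objectwise weak equivalences present the $\infty$-category of presheaves of spaces [L, Proposition 4.2.4.4]. In particular, the mapping space between presheaves of groupoids is the nerve of the groupoid of pseudonatural transformations.

The target $\mathcal V$ is local: in $\Delta$ by fact 1, in $\Gamma$ by construction, and in $S$ because bundles and bundle maps glue. By facts 2 and 3, the space of field theories is the nerve of the groupoid $\mathrm{FT}(X)$ of pseudonatural transformations $\mathcal B\to\mathcal V$, naturally in $X$.

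Write $b_i$ and $b_{ij}$ for $b$ with only the indicated cuts kept. An object $Z$ of $\mathrm{FT}(X)$ amounts to the following.

**(a)** Symmetric monoidal functors $Z\colon\mathcal B_0(S)\to\mathrm{Vect}(S)$, coherently compatible with pullback. The product on $\mathcal B_0(S)$ is disjoint union, after normalizing $t_0=0$.

**(b)** For each *bordism* $b\in\mathcal B_1(S)$, a bundle map $Z(b)\colon Z(b_0)\to Z(b_1)$. These maps are compatible with isomorphisms and pullback. They take finite disjoint unions of bordisms with common $t_0,t_1$ to tensor products.

**(c)** The identities $Z(b)=\mathrm{id}$ if $t_0=t_1$, and $Z(b_{02})=Z(b_{12})Z(b_{01})$ for $b\in\mathcal B_2(S)$.

To see this, note that the part $k=0$ of a pseudonatural transformation is (a), written in the language of $\Gamma$-objects. The vertices $[0]\to[k]$ identify the bundles in each chain with the values on the cuts. An isomorphism of chains is determined by its components, so (a) then determines all the coherence isomorphisms.

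Only the arrows of the chains remain. Restricting to an edge and to one label shows that the $i$-th arrow of the $j$-th chain is the value on the part of $b_{i-1,i}$ labelled $j$. For these arrows, compatibility with isomorphisms, pullback and relabelling is (b). Compatibility with repeating and omitting cuts is (c).

Likewise, a morphism in $\mathrm{FT}(X)$ is a monoidal natural isomorphism of the functors (a) that commutes with pullback and with the maps (b).

We call an object or bordism *single* if $S$ is a point. By compatibility with pullback, the values on single bordisms vary smoothly in families. For the same reason, an equality of bundle maps can be checked on the single members of a family.

## 3. The field theory of a connection

We begin with some linear algebra that will be used in both directions. Given vector bundles $F^+,F^-$ on $X$ and an object $y$, put

$$W(y)=\bigotimes_{p\text{ positive}}F^+_{\gamma(p)}\ \otimes\bigotimes_{p\text{ negative}}\bigl(F^-_{\gamma(p)}\bigr)^*,$$

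where $p$ runs over the cut. In a family, the projection from the cut to $S$ is a proper local diffeomorphism, hence a trivial finite covering. So $W$ defines data (a), with isomorphisms acting by permuting the factors.

Let $b$ be a single bordism with $t_0<t_1$. Its core is a finite union of oriented arcs and circles. The arcs start at the positive points of $b_0$ and the negative points of $b_1$, and they end at the remaining points. Regrouping tensor factors gives

$$\mathrm{Hom}\bigl(W(b_0),W(b_1)\bigr)=\bigotimes_{\text{arcs }p\to q}\mathrm{Hom}\bigl(F^{\operatorname{sign}p}_{\gamma(p)},F^{\operatorname{sign}q}_{\gamma(q)}\bigr).\tag{1}$$

Now insert a middle cut. Each of its points ends one subarc and starts the next, and composition of linear maps contracts the two corresponding tensor factors. This gives the following rule.

**Contraction rule.** *For pure tensors in (1), composition composes the factors along each arc. Each circle that meets the middle cut contributes the trace of the composite around it.*

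Given $(E,\nabla)$, take $F^+=F^-=E$. Let $Z_E=W$ on objects, and for a single bordism put

$$Z_E(b)=\prod_{\text{circles}}\operatorname{tr}(\text{holonomy})\cdot\bigotimes_{\text{arcs}}(\text{parallel transport}).\tag{2}$$

If $t_0=t_1$, regard each point as an arc of length zero, so that $Z_E(b)=\mathrm{id}$. Formula (2) is invariant under isomorphisms and multiplicative under disjoint union. It satisfies (c) by the contraction rule.

It remains to check smoothness in a family, near a point $s_0\in S$. Choose small disjoint closed intervals in $M$ around the points of the cuts over $s_0$. For $s$ in a small ball around $s_0$, the height has nonzero derivative on these intervals, and by properness the cuts stay in their interiors. So the core is independent of $s$ outside the intervals. Inside them, the points of the cuts move smoothly by the implicit function theorem.

Thus the circles are fixed and the arcs have smoothly moving endpoints. This includes the case $t_0(s_0)=t_1(s_0)$, where each interval contains one arc, possibly of length zero. Parallel transport depends smoothly on endpoints and parameters, so (2) is smooth.

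We have defined a functor

$$\mathrm{Vect}^\nabla(X)\to\mathrm{FT}(X),\qquad (E,\nabla)\mapsto Z_E.\tag{3}$$

It is natural in $X$ through the canonical identifications $\gamma^*f^*E=(f\gamma)^*E$. We shall show that it is an equivalence. In §§4–5, fix an arbitrary field theory $Z$.

## 4. Points

A *path* is a smooth map $\gamma\colon\mathbb R\to X$, and $x\in X$ also denotes the constant path at $x$. For all real $a,c,\lambda$, define paths

$$\gamma[a,c](u)=\gamma\bigl(a+(c-a)u\bigr),\qquad \gamma_\lambda=\gamma[0,\lambda].$$

These depend smoothly on the parameters, also where $a=c$ or $\lambda=0$.

For a sign $\varepsilon$, let $\langle\gamma,\varepsilon\rangle$ be the object with $M=\mathbb R$, $h(u)=\varepsilon u$ and $t_0=0$. Put

$$F^+_x=Z\langle x,+\rangle,\qquad F^-_x=\bigl(Z\langle x,-\rangle\bigr)^*.$$

These form vector bundles on $X$. Indeed, a chart $\mathbb R^n\to X$ is a family of constant paths, and the value of $Z$ on it gives the smooth structure over that chart. By compatibility with pullback, these structures agree on overlaps. It also follows that $Z\langle f,+\rangle=f^*F^+$ and $Z\langle f,-\rangle=(f^*F^-)^*$ for every smooth $f\colon S\to X$.

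**Lemma 1.** *There are isomorphisms $\theta\colon Z\langle\gamma,\varepsilon\rangle\to Z\langle\gamma(0),\varepsilon\rangle$, smooth in families, such that $\theta\circ Z(\varphi)=\theta$ for every isomorphism $\varphi\colon\langle\gamma,\varepsilon\rangle\to\langle\tilde\gamma,\varepsilon\rangle$.*

*Proof.* The spaces $L_\lambda=Z\langle\gamma_\lambda,\varepsilon\rangle$ form a vector bundle $L$ over $\mathbb R$. The dilation $u\mapsto e^{-r}u$ is an isomorphism $\langle\gamma_\lambda,\varepsilon\rangle\to\langle\gamma_{e^r\lambda},\varepsilon\rangle$. Applying $Z$ gives a smooth, fibrewise linear flow $\Phi_r$ on $L$ covering $\lambda\mapsto e^r\lambda$. In a trivialization of $L$, its equations are

$$\frac{d\lambda}{dr}=\lambda,\qquad \frac{dv}{dr}=C(\lambda)v,$$

with $C$ a smooth matrix function.

For $\lambda=0$ the dilation is an automorphism that fixes the core $\{0\}$, so it is the identity morphism. Hence $C(0)=0$, and $C(\lambda)/\lambda$ extends smoothly to $\lambda=0$. The orbits over $\lambda>0$ therefore solve the nonsingular linear equation

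$$\frac{dv}{d\lambda}=\frac{C(\lambda)}{\lambda}\,v.$$

So the limit

$$\theta=\lim_{r\to-\infty}\Phi_r\colon L_1\to L_0$$

exists and is the solution operator of this equation from $1$ to $0$. In particular it is invertible. For an $S$-family of paths, trivialize $L$ over $\mathbb R\times S$. The equation then depends smoothly on $s$, and so does $\theta$.

Given $\varphi$, put $\varphi_\lambda(u)=\varphi(\lambda u)/\lambda$ and $\varphi_0(u)=\varphi'(0)u$. Since $\varphi(0)=0$, this is a smooth family of isomorphisms $\langle\gamma_\lambda,\varepsilon\rangle\to\langle\tilde\gamma_\lambda,\varepsilon\rangle$. It commutes with dilations, so on $L_1$ we have

$$\tilde\Phi_r\circ Z(\varphi)=Z(\varphi_{e^r})\circ\Phi_r.$$

As $\varphi_0$ is the identity morphism, letting $r\to-\infty$ gives $\theta\circ Z(\varphi)=\theta$. ∎

Every object of $\mathcal B_0(S)$ is isomorphic to a disjoint union of families $\langle\gamma,\varepsilon\rangle$: take tubular neighbourhoods of the sheets of its cut. Every isomorphism between such unions is a permutation followed by isomorphisms of the summands. By Lemma 1, tensor products of the maps $\theta$ therefore give a well-defined monoidal natural isomorphism $Z(y)\cong W(y)$, compatible with pullback.

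Replacing $Z$ by an isomorphic theory, **we may assume that its data (a) are $W$.**

## 5. Arcs

For a path $\gamma$ and signs $\alpha,\beta$, the *standard arc* is the bordism with $M=\mathbb R$, $t_0=0$, $t_1=1$ and the following height.

| $(\alpha,\beta)$ | $(+,+)$ | $(-,-)$ | $(+,-)$ | $(-,+)$ |
|---|---|---|---|---|
| $h(u)$ | $u$ | $1-u$ | $u(1-u)$ | $1-u(1-u)$ |

Its core is $[0,1]$, with sign $\alpha$ at $0$ and sign $\beta$ at $1$. By (1), its value under $Z$ is a linear map

$$T^{\beta\alpha}(\gamma)\colon F^\alpha_{\gamma(0)}\to F^\beta_{\gamma(1)}.$$

This map is smooth in families of paths and depends only on $\gamma$ near $[0,1]$.

Let $b$ be a single bordism with $t_0<t_1$. Parametrizing a neighbourhood of each component of the core gives an isomorphism from $b$ to a disjoint union of standard arcs and circles. Hence

$$Z(b)=\prod_{\text{circles}}Z(\text{circle})\cdot\bigotimes_{\text{arcs}}T^{\beta\alpha}(\text{arc}),\tag{4}$$

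where each arc carries its own endpoint signs and any oriented parametrization by $[0,1]$.

For constant paths we have

$$T^{\alpha\alpha}(x)=\mathrm{id}.\tag{5}$$

Indeed, consider the family over $S=\mathbb R$ with $M=\mathbb R$, $\gamma=x$, $h(u)=\alpha u$, $t_0=0$ and $t_1=s^2$. Its value is $T^{\alpha\alpha}(x)$ for $s\ne0$ and the identity for $s=0$, and it is continuous in $s$.

**Lemma 2** (cutting formula). *Let $\varepsilon_1,\dots,\varepsilon_n$ be alternating signs, where $n\ge1$. Put $\varepsilon_0=\varepsilon_1$ and $\varepsilon_{n+1}=\varepsilon_n$. For $0=c_0\le c_1\le\dots\le c_{n+1}=1$,*

$$T^{\varepsilon_n\varepsilon_1}(\gamma)=T_n\circ\dots\circ T_0,\qquad\text{where } T_i=T^{\varepsilon_{i+1}\varepsilon_i}\bigl(\gamma[c_i,c_{i+1}]\bigr).$$

*Proof.* The right side is continuous in $c_1,\dots,c_n$, so we may assume that all the inequalities are strict.

Take the standard arc with signs $(\varepsilon_1,\varepsilon_n)$. Change its height on a compact subset of $(0,1)$, keeping the values in $(0,1)$, so that it equals $1/2$ exactly at $c_1,\dots,c_n$, with derivative of sign $\varepsilon_i$ at $c_i$. This is possible because the signs alternate, and the first and last match those of the endpoints.

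The identity of $\mathbb R$ is an isomorphism between the old bordism and the new one. Cut the new one at height $1/2$. The formula follows from (c), from (4) applied to both halves, and from the contraction rule. ∎

We apply the lemma three times.

**Three cuts.** For $n=3$ and a constant path, Lemma 2 and (5) give

$$T^{+-}(x)\,T^{-+}(x)=\mathrm{id},\qquad T^{-+}(x)\,T^{+-}(x)=\mathrm{id}.$$

So $x\mapsto T^{-+}(x)$ is a smooth bundle isomorphism $F^+\to F^-$. Use it to identify $F^-$ with $E:=F^+$, again replacing $Z$ by an isomorphic theory. Now $T^{\beta\alpha}(x)=\mathrm{id}$ for all four pairs of signs.

**Two cuts.** For $n=2$ and $\beta=-\alpha$, the lemma reads

$$T^{\beta\alpha}(\gamma)=T^{\beta\beta}(\gamma[c_2,1])\;T^{\beta\alpha}(\gamma[c_1,c_2])\;T^{\alpha\alpha}(\gamma[0,c_1]).$$

Taking $c_1=c_2=1$ gives $T^{\beta\alpha}=T^{\alpha\alpha}$. Taking $c_1=c_2=0$ gives $T^{\beta\alpha}=T^{\beta\beta}$. So the four operators are a single operator $T(\gamma)\colon E_{\gamma(0)}\to E_{\gamma(1)}$.

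**One cut.** The case $n=1$, applied to $\gamma[0,t+\lambda]$, gives

$$T(\gamma[0,t+\lambda])=T(\gamma[t,t+\lambda])\;T(\gamma[0,t])\qquad(t,\lambda\ge0).\tag{6}$$

**Lemma 3.** *$T$ is the parallel transport of a connection on $E$.*

*Proof.* The map $T(\gamma_\lambda)$ is the identity at $\lambda=0$, so it is invertible for small $\lambda$. For a section $\sigma$ of $E$ and a path with $\gamma(0)=x$ and $\dot\gamma(0)=v$, put

$$\nabla_v\sigma=\frac{d}{d\lambda}\Big|_{\lambda=0}T(\gamma_\lambda)^{-1}\sigma(\gamma(\lambda)).$$

The right side depends only on the germ of $\gamma$ at $0$. To compute it, we may therefore assume that $\gamma$ lies in a chart $\mathbb R^n$ over which $E$ is trivialized.

Let $A_x$ be the differential at $w=0$ of the map $w\mapsto T(u\mapsto x+uw)$. Then $A$ is a smooth matrix-valued 1-form. Write $\gamma(u)=x+u\,g(u)$, with $g$ smooth and $g(0)=v$, and set

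$$G(\lambda,\mu)=T\bigl(u\mapsto x+\lambda u\,g(\mu u)\bigr).$$

This function is smooth, and

$$G(\lambda,\lambda)=T(\gamma_\lambda),\qquad G(\lambda,0)=T(u\mapsto x+u\lambda v),\qquad G(0,\mu)=\mathrm{id}.$$

The chain rule gives

$$\frac{d}{d\lambda}\Big|_{\lambda=0}T(\gamma_\lambda)=\partial_1G(0,0)+\partial_2G(0,0)=A_x(v).\tag{7}$$

Hence $\nabla=d-A$ in the chart. So $\nabla$, whose definition used no chart, is a well-defined connection on $E$.

For any path $\gamma$, put $U(t)=T(\gamma[0,t])$, which is smooth in $t$. Take the right derivative of (6) at $\lambda=0$, in a chart around $\gamma(t)$. By (7) we get $\dot U=A(\dot\gamma)U$ for $t\ge0$. This is the parallel transport equation of $\nabla$, and $U(0)=\mathrm{id}$. So $T(\gamma)=U(1)$ is parallel transport along $\gamma|_{[0,1]}$. ∎

## 6. Proof of the theorem

**The functor (3) is essentially surjective.** We have replaced $Z$ by an isomorphic theory that agrees with $Z_E$ on objects and on all standard arcs.

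The value of $Z$ on a circle does not depend on its height, by invariance under isomorphisms. Choose a height with values in $(0,1)$ that takes the regular value $1/2$ exactly twice, and cut there. The two halves are arcs, so the contraction rule shows that $Z(\text{circle})$ is the trace of the holonomy.

Thus (4) coincides with (2). Both theories give the identity when $t_0=t_1$. So $Z$ and $Z_E$ agree on all single bordisms, and therefore on all families.

**The functor (3) is fully faithful.** Let $\eta\colon Z_E\to Z_{E'}$ be an isomorphism. Its components at constant paths give smooth bundle isomorphisms $g^+\colon E\to E'$ and $g^-\colon E^*\to E'^*$.

For any path $\gamma$, the component of $\eta$ at $\langle\gamma_\lambda,\varepsilon\rangle$ is a linear map between two fixed vector spaces, continuous in $\lambda$. It is constant for $\lambda>0$, because dilations act as the identity in both theories. So the component at $\langle\gamma,\varepsilon\rangle$ is $g^\varepsilon_{\gamma(0)}$. By naturality and monoidality, $g^+$ and $g^-$ determine $\eta$.

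The constant standard arc with signs $(+,-)$ has the evaluation pairing as its value. Since $\eta$ commutes with this value, $g^-$ is the inverse transpose of $g^+$. Since $\eta$ commutes with the values on arcs with signs $(+,+)$, the map $g^+$ intertwines parallel transport, so it preserves the connections. Hence $\eta$ is the image of exactly one morphism of $\mathrm{Vect}^\nabla(X)$, namely $g^+$.

So (3) is an equivalence of groupoids, natural in $X$. By §2.2, taking nerves proves the theorem. ∎

## 7. The path category

The path category $\mathcal PX$ of [BP] is the part of $\mathcal B$ with $M=\mathbb R$ and $h(u)=u$, with no monoidal structure. The same proof gives the companion result [BP, Theorem B].

**Corollary.** *Restriction from field theories over $X$ to smooth functors $\mathcal PX\to\mathrm{Vect}$ is an equivalence.*

*Proof.* By the argument of §2.2, such a functor consists of the data (a)–(c) on $\mathcal PX$, without tensor products. The following steps take place inside $\mathcal PX$:

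- Lemma 1 and equation (5) for the positive sign;
- equation (6), obtained by cutting at $0$, $t$ and $t+\lambda$;
- Lemma 3;
- the part of §6 that concerns $g^+$.

They show that $(E,\nabla)\mapsto Z_E|_{\mathcal PX}$ is an equivalence. Since (3) is an equivalence, so is restriction. ∎
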